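\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{q}[thm]{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\tG}{\mathtt G}
\newcommand{\tH}{\mathtt H}
\newcommand{\tE}{\mathtt E}
\newcommand{\tP}{\mathtt P}
\newcommand{\tS}{\mathtt S}
\newcommand{\Hm}{\mathrm H_\mu}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Dig}{\mathbf{Digraph}}
\newcommand{\Con}{\mathbf{Contr}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Alg}{R\text{-}\mathbf{Alg}}
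\newcommand{\CAlg}{R\text{-}\mathbf{CAlg}}
\newcommand{\Mod}{R\text{-}\mathbf{Mod}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Or}{or}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}

\title{Functoriality of multipath cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputi, Collari and Di Trani proved that multipath cohomology is a bifunctor of a directed graph and an $R$-algebra when the number of vertices is fixed. They asked whether this restriction can be removed, and what the obstructions are. We answer both questions. On a variety of algebras containing $R$, multipath cohomology extends to all injective morphisms of digraphs if, and only if, the algebras are commutative and $R$ contains $\bQ$. The extension is an average weighted by P\'olya's urn, and at the cochain level it is characterised by a projection formula. We find the exact number of vertices at which each obstruction appears. We also prove that, for arbitrary rings and algebras, multipath cohomology is functorial under contraction of paths. Applied to polygons, this recovers cyclic homology.
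\end{abstract}

\maketitle

\section{Introduction}

A directed graph is seldom studied alone. It comes with its sub-graphs and quotients, and in applications it is often one stage of a growing network. A cohomology theory can compare these graphs only if maps between them induce maps in cohomology.

Multipath cohomology was introduced by Caputi, Collari and Di Trani~\cite{CCDT}. It assigns a graded module $\Hm^*(\tG;A)$ to a directed graph (or \emph{digraph}) $\tG$ and an associative algebra $A$ over a commutative ring $R$. A cochain is a combination of families of disjoint paths covering the vertices of $\tG$, with each path labelled by an element of $A$. The main structural result of that paper, \cite[Theorem~1.2]{CCDT}, says that $\Hm^*$ is a bifunctor on $\Dig(n)^{\op}\times\Alg$, where $\Dig(n)$ consists of the digraphs with exactly $n$ vertices and their injective morphisms. For $A=R$ the number of vertices may vary \cite[Theorem~1.3]{CCDT}. Question~8.1 of \cite{CCDT} asks for a common extension of these two results to all digraphs and all algebras or, failing that, for the obstructions.

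Our goal is to settle this question. The difficulty is that a cochain restricted to a sub-graph keeps one surplus factor $A$ for each deleted vertex. These factors must be absorbed compatibly with the differential, the symmetries of the graph, composition, and all maps of algebras.

\subsection{Other approaches}
The homology of Turner and Wagner~\cite{TW} is built on the same poset of multipaths, and it is a bifunctor on all digraphs and all algebras. It is covariant in the graph, so new vertices can be labelled by the unit and there are no surplus factors. In the contravariant setting, Helme-Guizon and Rong~\cite{HGR} and Jasso-Hernandez and Rong~\cite{JHR} attach maps to inclusions of graphs, in chromatic and Tutte cohomology respectively, for fixed coefficients. The simplest case of our construction, where the surplus factors are evaluated by a linear form, follows their idea.

Later work on multipath cohomology deals with computations and homotopy types \cite{CCDT2,CCS}, and with other monotone properties of graphs~\cite{CCC}. Caputi, Collari and Ramos~\cite{CCR} show that the multipath simplicial complex is functorial for minor morphisms, which do change the number of vertices. Their result concerns constant coefficients. To the best of our knowledge, \cite[Question~8.1]{CCDT} has remained open.

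\subsection{Statement of results}
Let $\Dig$ be the category of digraphs and injective morphisms. We say that multipath cohomology \emph{extends} to $\Dig^{\op}\times\mathbf A$, for a category of algebras $\mathbf A$, if it can be made into a bifunctor which has the known maps in the two known cases (Definition~\ref{def:ext}). A \emph{variety} is a full sub-category of $\Alg$ defined by polynomial identities. Examples are $\Alg$ itself and the category $\CAlg$ of commutative algebras. Our main result is the following.

\begin{thm}\label{thm:main}
For a variety $\mathbf V$ of $R$-algebras containing $R$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item the multipath cochain complex $C^*_\mu$ extends to $\Dig^{\op}\times\mathbf V$;
\item $\Hm^*$ extends to $\Dig^{\op}\times\mathbf V$;
\item $\Hm^0$ extends to $\Dig^{\op}\times\mathbf V$;
\item $\bQ\subseteq R$, and all the algebras in $\mathbf V$ are commutative.
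\end{enumerate}
If $\bQ\subseteq R$, exactly one extension of $C^*_\mu$ to $\Dig^{\op}\times\CAlg$ satisfies the projection formula~\eqref{eq:proj}.
\end{thm}

Thus there are two obstructions, one arithmetic and one due to non-commutativity. We can say exactly where each appears. Let $\Dig_{\le N}$ be the full sub-category of digraphs with at most $N$ vertices.

\begin{thm}\label{thm:sharp}
Let $N\ge1$ and $i\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Hm^*$ extends to $\Dig_{\le N}^{\op}\times\CAlg$ if, and only if, $(N-1)!$ is invertible in $R$.
\item $\Hm^i$ extends to $\Dig_{\le N}^{\op}\times\Alg$ if, and only if, $N\le\max\{2,i+1\}$.
\end{enumerate}
\end{thm}

Our construction also applies to non-commutative algebras equipped with a suitable map to their centre, such as the normalised trace of matrices (Theorem~\ref{thm:construction}). Moreover, both obstructions disappear after a natural extension of scalars (Corollary~\ref{cor:scalars}).

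With no assumption on $R$ or $A$, \cite[Theorem~1.2]{CCDT} can still be strengthened, by passing to quotients instead of sub-graphs. In Section~\ref{sec:contr} we define a category $\Con$ of digraphs and \emph{ordered contractions}. It contains every $\Dig(n)$ as a full sub-category, and it contains the contractions of directed paths.

\begin{thm}\label{thm:contr}
For every $R$ and every $j\geq 0$, the assignment
\[
(\tG,A)\longmapsto \Hm^{\#V(\tG)-1-j}(\tG;A)
\]
is a bifunctor $\Con^{\op}\times\Alg\to\Mod$. It is the $j$-th homology of a bifunctor $B_*$ with values in chain complexes. On each $\Dig(n)$ its maps are, up to sign, those of \cite[Theorem~1.2]{CCDT}.
\end{thm}

Let $\tP_n$ be the coherently oriented polygon with $n+1$ vertices. For flat $A$, its multipath cohomology gives the Hochschild homology $\HH_j(A)$ for $j<n$; see \cite[Theorem~3.1]{Prz} and \cite[Proposition~1.4]{CCDT}. Przytycki~\cite{Prz} expected a similar connection with cyclic homology, and \cite[Question~8.2]{CCDT} asks for one. Theorem~\ref{thm:contr} provides it, in the same range, if the single polygon is replaced by the category $\Poly_{\le n}$ of the polygons $\tP_0,\dots,\tP_n$ and their contractions.

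\begin{thm}\label{thm:cyclic}
For every $R$-algebra $A$ and every $n\le\infty$, the functor homology of $\Poly_{\le n}^{\op}$ with coefficients in the multipath complex satisfies, naturally in $A$,
\[
\mathrm H_j\big(\Poly_{\le n}^{\op};B_*(-;A)\big)\cong\HC_j(A)\qquad\text{for }j<n .
\]
\end{thm}

\subsection*{Conventions}
The ring $R$ is commutative, unital and non-zero, and $\otimes=\otimes_R$. Algebras are associative and unital, and their morphisms preserve units. We write $Z(A)$ for the centre of $A$, and $\HH_0(A)$ for the quotient of $A$ by the $R$-span of the commutators. Digraphs are finite and non-empty. They have no loops or repeated edges, but may have pairs of opposite edges. Numbers of statements in \cite{CCDT} refer to the arXiv version.

\section{Basic notions}\label{sec:basic}

In this section we recall the multipath complex, in a form which needs no choice of signs, and we state the extension problem precisely.

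\subsection{The multipath complex}
A \emph{multipath} of $\tG$ is a spanning sub-graph $\tH$ whose components are directed simple paths, possibly reduced to a vertex. We write $\pi_0(\tH)$ for its set of components. For a finite set $X$, let $\Or(X)$ be the top exterior power of the free $R$-module on $X$. For $x\in X$, let $\iota_x$ be the interior product with the dual basis element of $x$. Set
\[
C^i_\mu(\tG;A)=\bigoplus_{\#E(\tH)=i}\Or(E(\tH))\otimes A^{\otimes\pi_0(\tH)},
\qquad
d(\omega\otimes x)=\sum_e(e\wedge\omega)\otimes\mu_e(x).
\]
Here $\tH$ ranges over multipaths, and $e$ over the edges outside $\tH$ such that $\tH\cup e$ is a multipath. Such an edge goes from the end of a component to the start of another. If these are labelled by $a$ and $b$ respectively, $\mu_e$ labels their union by $ab$ and keeps the other labels.

The cohomology of this complex is $\Hm^*(\tG;A)$. An ordering of the edges trivialises the modules $\Or(E(\tH))$ and gives the complex of \cite{CCDT}, whose isomorphism type does not depend on the sign assignment \cite[Corollary~3.18]{CCDT}. A morphism of algebras acts on all the labels.

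For $z\in Z(A)$ and $v\in V(\tG)$, let $z_v$ be the operator which multiplies by $z$ the label of the component containing $v$. Since $z$ is central, $z_v$ commutes with $d$. These operators commute with each other and preserve the summand of each multipath.

\subsection{Restrictions and extensions}
Let $\phi\colon\tG'\to\tG$ be a morphism in $\Dig$. We identify $\tG'$ with its image and put $D=V(\tG)\setminus V(\tG')$. The multipaths having an edge outside $\tG'$ span a sub-complex. In the other multipaths, all the vertices of $D$ are isolated. As in \cite[Section~5]{CCDT}, passing to the quotient gives a cochain map
\[
\rho_\phi\colon C^*_\mu(\tG;A)\longrightarrow C^*_\mu(\tG';A)\otimes A^{\otimes D}.
\]
We call $\phi$ \emph{spanning} if $D=\emptyset$. If $\phi$ is spanning, or if $A=R$, the target of $\rho_\phi$ is $C^*_\mu(\tG';A)$. These are the maps of \cite[Theorems~1.2 and~1.3]{CCDT}.

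\begin{defn}\label{def:ext}
Let $\mathbf D$ be $\Dig$ or $\Dig_{\le N}$, and let $\mathbf A$ be a category of $R$-algebras, possibly with additional structure. An \emph{extension} of $\Hm^i$ to $\mathbf D^{\op}\times\mathbf A$ is a bifunctor to $\Mod$, with values $\Hm^i(\tG;A)$, such that:
\begin{enumerate}[label=(E\arabic*)]
\item morphisms of algebras act through the labels;
\item a spanning morphism $\phi$ acts through $\rho_\phi$;
\item if $A=R$, every morphism $\phi$ acts through $\rho_\phi$.
\end{enumerate}
Extensions of $\Hm^*$ and of $C^*_\mu$ are defined in the same way. We write $\phi^*$ for the action of $\phi$. An extension of $C_\mu^*$ satisfies the \emph{projection formula} if, for all $\phi\colon\tG'\to\tG$,
\begin{equation}\label{eq:proj}
\phi^*\circ z_{\phi(v)}=z_v\circ\phi^*\qquad\text{for all }z\in Z(A),\ v\in V(\tG').
\end{equation}
\end{defn}

\begin{rem}
Without (E3) the problem would be trivial, as one could send all non-spanning morphisms to zero. On the other hand, non-injective morphisms cannot be allowed, even for $A=R$. Indeed, let $\tS$ be the digraph $\bullet\to\bullet\leftarrow\bullet$. Its complex is homotopy equivalent to $R$ in degree $1$. The complex of $\tS\sqcup\tS$ is the tensor square, so $\Hm^1(\tS\sqcup\tS;R)=0$. But the fold map would make $\tS$ a retract of $\tS\sqcup\tS$.
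\end{rem}

We denote by $\tE_m$ the digraph with vertices $1,\dots,m$ and no edges, and by $\tG^+$ the union of $\tG$ with an isolated vertex. Thus $C^*_\mu(\tG^+;A)=C^*_\mu(\tG;A)\otimes A$.

\section{Construction of the extension}\label{sec:construction}

The aim of this section is to prove the existence and uniqueness statements of Theorem~\ref{thm:main}. We move the label of each deleted vertex to a surviving vertex, and average over all the ways of doing so. The first subsection provides weights for which this is compatible with composition.

\subsection{Weights on retractions}
For finite sets $\emptyset\ne W\subseteq V$, let $\Ret(V,W)$ be the set of maps $V\to W$ which are the identity on $W$. The \emph{weight} of $r\in\Ret(V,W)$ is
\[
p(r)=\frac{(\#W-1)!}{(\#V-1)!}\prod_{w\in W}\big(\#r^{-1}(w)-1\big)!\ .
\]
This is the law of the successive draws from a P\'olya urn which starts with one ball of each colour $w\in W$; see \cite{BM}. The next lemma is a form of the classical consistency properties of this urn.

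\begin{lem}\label{lem:urn}
Let $\emptyset\neq U\subseteq W\subseteq V$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The weights of the elements of $\Ret(V,W)$ add up to $1$.
\item For $t\in\Ret(V,U)$ we have $p(t)=\sum p(r)p(s)$, where the sum is over the pairs $r\in\Ret(W,U)$, $s\in\Ret(V,W)$ with $r\circ s=t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) says that
\begin{equation}\label{eq:sum}
\sum_{s\in\Ret(V,W)}\ \prod_{w\in W}\big(\#s^{-1}(w)-1\big)!=\frac{(\#V-1)!}{(\#W-1)!}\ .
\end{equation}
This is clear for $V=W$. If we add an element to $V$ and send it to $w$, the term of $s$ is multiplied by $\#s^{-1}(w)$. Summing over $w$, the left-hand side is multiplied by $\#V$. So is the right-hand side, and \eqref{eq:sum} follows by induction.

For (b), put $V_u=t^{-1}(u)$ and $W_u=V_u\cap W$. The equality $r\circ s=t$ holds exactly when $r=t|_W$ and $s$ is a union of retractions $V_u\to W_u$. Applying \eqref{eq:sum} to each $u\in U$, we get
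\[
\sum p(r)p(s)=\frac{(\#U-1)!}{(\#W-1)!}\prod_{u}(\#W_u-1)!\ \cdot\ \frac{(\#W-1)!}{(\#V-1)!}\prod_u\frac{(\#V_u-1)!}{(\#W_u-1)!}=p(t).\qedhere
\]
\end{proof}

\subsection{Existence}
We treat commutative algebras as a special case of the following notion, which is a version of the classical averaging operators.

\begin{defn}
A \emph{central expectation} on $A$ is an $R$-linear map $\tau\colon A\to Z(A)$ with
\[
\tau(1)=1\qquad\text{and}\qquad\tau(a\,\tau(b))=\tau(a)\tau(b)\quad\text{for all }a,b\in A.
\]
It is \emph{scalar} if its values lie in $R\cdot1$. The pairs $(A,\tau)$, with the morphisms of algebras which commute with the expectations, form a category $\Alg^\tau$.
\end{defn}

\begin{example}
The identity of a commutative algebra is a central expectation, so $\CAlg$ is a full sub-category of $\Alg^\tau$. If $K$ is a commutative algebra and $n$ is invertible in $R$, then $\frac1n\mathrm{tr}$ is a central expectation on the $n\times n$ matrices over $K$. Any linear form $A\to R$ sending $1$ to $1$, such as an augmentation, gives a scalar expectation.
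\end{example}

Let $(A,\tau)$ be such a pair, and let $\phi\colon\tG'\to\tG$ have vertex sets $W\subseteq V$. For $r\in\Ret(V,W)$, let $\phi^r\colon C^*_\mu(\tG;A)\to C^*_\mu(\tG';A)$ be $\rho_\phi$ followed by
\[
x\otimes\bigotimes_{v\in V\setminus W}a_v\ \longmapsto\ \Big(\prod_{v\in V\setminus W}\tau(a_v)_{r(v)}\Big)x .
\]
This is a cochain map. It is natural in $(A,\tau)$ and it satisfies \eqref{eq:proj}.

\begin{lem}\label{lem:comp}
Let $\tG''\xrightarrow{\psi}\tG'\xrightarrow{\phi}\tG$ have vertex sets $U\subseteq W\subseteq V$. For $r\in\Ret(W,U)$ and $s\in\Ret(V,W)$ we have $\psi^r\circ\phi^s=(\phi\psi)^{r\circ s}$.
\end{lem}

\begin{proof}
Both sides vanish on the summand of a multipath having an edge outside $\tG''$. The other summands are spanned by elements $x\otimes\bigotimes_{v\in V\setminus U}a_v$, with $x\in C^*_\mu(\tG'';A)$. The map $\phi^s$ applies to $x$ the operators $\tau(a_v)_{s(v)}$, for those $v\in V\setminus W$ with $s(v)\in U$. It also replaces the label of each $w\in W\setminus U$ by
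\[
a'_w=a_w\prod_{v\in s^{-1}(w)\setminus\{w\}}\tau(a_v).
\]
Repeated use of $\tau(a\tau(b))=\tau(a)\tau(b)$ gives $\tau(a'_w)=\prod_{v\in s^{-1}(w)}\tau(a_v)$. Next, $\psi^r$ applies the operators $\tau(a'_w)_{r(w)}$. The result is $\big(\prod_{v\in V\setminus U}\tau(a_v)_{r(s(v))}\big)x$, as required.
\end{proof}

\begin{thm}\label{thm:construction}
If $(N-1)!$ is invertible in $R$, the maps
\begin{equation}\label{eq:main}
\phi^*=\sum_{r\in\Ret(V(\tG),V(\tG'))}p(r)\,\phi^r
\end{equation}
define an extension of $C^*_\mu$ to $\Dig_{\le N}^{\op}\times\Alg^\tau$ which satisfies the projection formula. If $\bQ\subseteq R$, the same holds on all of $\Dig$. For scalar expectations, such an extension exists on all of $\Dig$ over every ring $R$.
\end{thm}

\begin{proof}
The denominators of the weights divide $(\#V(\tG)-1)!$, so \eqref{eq:main} is defined. It is a cochain map, it is natural in $(A,\tau)$, and it satisfies \eqref{eq:proj}, because this is true of each $\phi^r$. If $\phi$ is spanning, the only retraction is the identity, of weight $1$; this gives (E2). If $A=R$, then $\tau=\id$ and every $\phi^r$ equals $\rho_\phi$, so (E3) follows from Lemma~\ref{lem:urn}(a). Finally, Lemmas~\ref{lem:comp} and~\ref{lem:urn}(b) give
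\[
\psi^*\phi^*=\sum_{r,s}p(r)p(s)\,(\phi\psi)^{r\circ s}=\sum_tp(t)\,(\phi\psi)^t=(\phi\psi)^* .
\]
If $\tau$ is scalar, $\phi^r$ does not depend on $r$. We then set $\phi^*=\phi^r$, and Lemma~\ref{lem:comp} suffices.
\end{proof}

\begin{example}
Let $A$ be commutative. The inclusions of $\tE_2$ in $\tE_3$ and in $\tE_4$ act by
\begin{align*}
a\otimes b\otimes c&\longmapsto\tfrac12\,ac\otimes b+\tfrac12\,a\otimes bc,\\
a\otimes b\otimes c\otimes c'&\longmapsto\tfrac13\,acc'\otimes b+\tfrac16\,ac\otimes bc'+\tfrac16\,ac'\otimes bc+\tfrac13\,a\otimes bcc'.
\end{align*}
In particular, the labels of different deleted vertices are not moved independently.
\end{example}

Every algebra acquires a canonical scalar expectation over a larger base ring. Let $S(A)$ be the quotient of the symmetric algebra of the $R$-module $A$ by the relation $1_A=1$, and let $\bar a\in S(A)$ be the class of $a\in A$. Then $S(R)=R$. If $R$ is a field and $A\neq0$, then $S(A)$ is a polynomial ring.

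\begin{cor}\label{cor:scalars}
For every $R$, the complex $S(A)\otimes C^*_\mu(\tG;A)$ is a bifunctor on $\Dig^{\op}\times\Alg$, in which $\phi$ acts by $\id\otimes\rho_\phi$ if it is spanning or if $A=R$. If $R$ is a field, the same holds for $S(A)\otimes\Hm^*(\tG;A)$.
\end{cor}

\begin{proof}
This is the multipath complex of the algebra $S(A)\otimes A$ over the base ring $S(A)$. Apply Theorem~\ref{thm:construction} to the scalar expectation $s\otimes a\mapsto s\bar a\otimes 1$. The resulting map $\phi^*$ applies $\rho_\phi$ and multiplies the coefficient in $S(A)$ by the classes $\bar a_v$ of the surplus labels. It is therefore natural in $A$. Over a field, tensoring with $S(A)$ commutes with cohomology.
\end{proof}

\subsection{Uniqueness}
We now show that the weights $p(r)$ are forced.

\begin{prop}\label{prop:unique}
If $\bQ\subseteq R$, there is at most one extension of $C^*_\mu$ to $\Dig^{\op}\times\CAlg$ which satisfies the projection formula.
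\end{prop}

\begin{proof}
Every morphism is a composition of inclusions $\kappa_\tG\colon\tG\to\tG^+$ and a spanning morphism. By (E2), it suffices to determine the maps $\kappa_\tG^*\colon C^*_\mu(\tG;A)\otimes A\to C^*_\mu(\tG;A)$.

First let $\tG=\tE_m$. By \eqref{eq:proj}, $\kappa_\tG^*(x\otimes a)=g(a)\,x$ for a natural linear map $g\colon A\to A^{\otimes m}$. For $A=R[t]$, the element $g(t)$ is a polynomial $q(t_1,\dots,t_m)$, and it determines $g$ by naturality. The endomorphism $t\mapsto2t$ gives $q(2t_1,\dots,2t_m)=2q(t_1,\dots,t_m)$. As $\bQ\subseteq R$, the polynomial $q$ is homogeneous of degree one. It is symmetric by (E2), and $q(1,\dots,1)=1$ by (E3). Hence $q=(t_1+\dots+t_m)/m$.

Now take two extensions, and let $\delta_\tG$ be the difference of their maps $\kappa_\tG^*$. It is a cochain map which commutes with restriction to spanning sub-graphs. We prove by induction on $k$ that it vanishes in degree $k$, for all $\tG$. In degree $0$, restriction to the edgeless spanning sub-graph is an isomorphism, so this is the case just treated.

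Let $k>0$. An element of $C^k_\mu(\tG;A)$ is determined by its restrictions to the multipaths with $k$ edges. We may thus assume that $\tG$ is itself a multipath with $k$ edges. Since $A$ is unital, $d\colon C^{k-1}_\mu(\tG^+;A)\to C^k_\mu(\tG^+;A)$ is then surjective. By induction $\delta_\tG\circ d=d\circ\delta_\tG$ vanishes on $C^{k-1}_\mu(\tG^+;A)$, so $\delta_\tG$ vanishes in degree $k$.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

In this section we show that the hypotheses on $R$ and on the algebras are necessary. We work in cohomology, one degree at a time, and we do not assume the projection formula.

\subsection{The arithmetic obstruction}

\begin{prop}\label{prop:arith}
Let $m\ge1$, and let $\mathbf A$ be a full sub-category of $\Alg$ containing $R$ and the product $R^m$. If $\Hm^0$ extends to $\Dig_{\le m+1}^{\op}\times\mathbf A$, then $m$ is invertible in $R$.
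\end{prop}

\begin{proof}
Let $A=R^m$, with its standard idempotents $u_1,\dots,u_m$. The inclusion $\tE_m\to\tE_{m+1}$ induces $f\colon A^{\otimes(m+1)}\to A^{\otimes m}$. Put $g(a)=f(1\otimes\dots\otimes1\otimes a)$. By (E3) and naturality for $R\to A$, we have $g(1)=1\otimes\dots\otimes1$.

A permutation $\sigma$ of $\{1,\dots,m\}$ acts in two ways. It is an automorphism of $\tE_m$ and of $\tE_{m+1}$ commuting with the inclusion, so (E2) shows that each $g(a)$ is a symmetric tensor. It is also an automorphism of $A$, so (E1) gives $g(u_{\sigma(k)})=\sigma^{\otimes m}g(u_k)$.

Let $\lambda_k$ be the coefficient of $u_1\otimes\dots\otimes u_m$ in $g(u_k)$. By the second property, $\lambda_k$ is the coefficient of $u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(m)}$ in $g(u_{\sigma(k)})$. By the first, this is $\lambda_{\sigma(k)}$. So all the $\lambda_k$ are equal. Since $\sum_ku_k=1$, their sum is the coefficient of $u_1\otimes\dots\otimes u_m$ in $g(1)$. Hence $m\lambda_1=1$.
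\end{proof}

\begin{rem}
The chromatic complex of a commutative algebra~\cite{HGR2} uses all the spanning sub-graphs of an unoriented simple graph. It has the same maps $\rho_\phi$ and operators $z_v$, and it agrees with $C^*_\mu$ on edgeless graphs. Nothing else was used in Theorem~\ref{thm:construction} and Proposition~\ref{prop:arith}. So chromatic cohomology also extends to all injective morphisms and all commutative algebras if, and only if, $\bQ\subseteq R$.
\end{rem}

\subsection{The non-commutative obstruction}
An extension in any single degree gives a way of multiplying elements of $\HH_0(A)$ by elements of $A$.

\begin{lem}\label{lem:beta}
Let $\mathbf A$ be a full sub-category of $\Alg$ containing $R$, and let $N\ge\max\{3,i+2\}$. If $\Hm^i$ extends to $\Dig_{\le N}^{\op}\times\mathbf A$, there are bilinear maps $\beta_A\colon A\times A\to\HH_0(A)$, natural in $A\in\mathbf A$, such that
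\begin{equation}\label{eq:beta}
\beta_A(ab,c)=\beta_A(ba,c)\qquad\text{and}\qquad\beta_R(1,1)=1 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $i=0$. Let $f\colon A^{\otimes3}\to A^{\otimes2}$ be induced by $\tE_2\to\tE_3$. Let $\tG_1$ and $\tG_2$ be obtained from $\tE_2$ by adding the edge $(1,2)$ and the edge $(2,1)$, respectively. Put $m_1(a\otimes b)=ab$ and $m_2(a\otimes b)=ba$. Then
\[
\Hm^0(\tG_k;A)=\ker m_k\qquad\text{and}\qquad\Hm^0(\tG_k^+;A)=\ker(m_k\otimes\id).
\]
The inclusion $\tE_2\to\tG_k^+$ factors both through $\tG_k$ and through $\tE_3$. By (E2), it follows that $f$ maps $\ker(m_k\otimes\id)$ into $\ker m_k$. Therefore
\[
m_1f(a\otimes b\otimes c)=m_1f(ab\otimes1\otimes c),\qquad m_2f(a\otimes b\otimes c)=m_2f(ba\otimes1\otimes c).
\]
The maps $m_1$ and $m_2$ become equal in $\HH_0(A)$. So the class $\beta_A(a,c)$ of $m_1f(a\otimes1\otimes c)$ satisfies the first equality in \eqref{eq:beta}. The second follows from (E3).

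Suppose now that $i\ge1$, and consider the polygon $\tP_i$. Fix a generator $o$ of $\Or(E(\tP_i))$. The top cochain group $C^i_\mu(\tP_i;A)$ has one summand for each omitted edge $e$, with elements $(a)_e=\iota_eo\otimes a$. Omitting two edges $e\ne e'$ leaves two components, which $e$ and $e'$ concatenate in opposite orders. Moreover, $e\wedge\iota_e\iota_{e'}o=\iota_{e'}o$ and $e'\wedge\iota_e\iota_{e'}o=-\iota_eo$. So the coboundaries are spanned by the elements $(ab)_{e'}-(ba)_e$ with $e\neq e'$. Those with $b=1$ identify all the summands, and the others then give the commutators. Using the right exactness of $\otimes$, we obtain natural isomorphisms
\[
\Hm^i(\tP_i;A)\cong\HH_0(A),\qquad\Hm^i(\tP_i^+;A)\cong\HH_0(A)\otimes A .
\]
The digraph $\tP_i^+$ has $i+2$ vertices. Let $\beta_A$ be given by the map which $\tP_i\to\tP_i^+$ induces. The first equality in \eqref{eq:beta} is then automatic, and the second follows from (E3).
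\end{proof}

We give two arguments against the existence of $\beta$. The first works over every ring. It does not assume that $\beta$ is given by a polynomial of degree one in each variable, which can fail for natural bilinear maps in positive characteristic.

\begin{prop}\label{prop:free}
There are no natural bilinear maps satisfying \eqref{eq:beta} on $\Alg$.
\end{prop}

\begin{proof}
For a free algebra, $\HH_0$ is the free $R$-module on the cyclic words in the generators. In $\HH_0(R\langle x,z\rangle)$, write $\beta(x,z)=\sum_w\lambda_w\,w(x,z)$, where the $w$ are distinct cyclic words and $\lambda_w\ne0$. By naturality, this formula computes $\beta_A$ for every $A$. Since $\beta(0,z)=\beta(x,0)=0$, each $w$ contains both letters. Since $\beta_R(1,1)=1$, the sum is not empty.

By \eqref{eq:beta}, in $\HH_0(R\langle x,y,z\rangle)$ we have
\[
\sum_w\lambda_w\,w(xy,z)=\sum_w\lambda_w\,w(yx,z).
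\]
The cyclic words on the left are distinct, as erasing $y$ gives back $w$. In each of them, every $x$ is followed by $y$. In each cyclic word on the right, some $x$ is followed by $z$, because $w$ contains both letters. So the left-hand side is non-zero and shares no word with the right-hand side, a contradiction.
\end{proof}

\begin{prop}\label{prop:variety}
Let $\bQ\subseteq R$, and let $\mathbf V$ be a variety containing $R$. If there are natural bilinear maps satisfying \eqref{eq:beta} on $\mathbf V$, then all the algebras in $\mathbf V$ are commutative.
\end{prop}

\begin{proof}
Evaluating $\beta$ on the generators of the free algebra of $\mathbf V$ on $x,z$, we find a non-commutative polynomial $q$ with $\beta_A(a,c)=[q(a,c)]$ for all $A\in\mathbf V$. Let $q_{k,l}$ be its component of bidegree $(k,l)$. By bilinearity,
\[
\sum_{k,l}s^kt^l\,[q_{k,l}(a,c)]=st\,\beta_A(a,c)\qquad\text{for all }s,t\in\bZ .
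\]
Since $\HH_0(A)$ is a rational vector space, we may compare coefficients. Thus $\beta_A(a,c)=[q_{1,1}(a,c)]=\lambda[ac]$ for some $\lambda\in R$, and $\lambda=\beta_R(1,1)=1$.

By \eqref{eq:beta}, the element $xyz-yxz$ is then a sum of commutators in the free algebra of $\mathbf V$ on $x,y,z$. So $\mathbf V$ satisfies an identity $xyz-yxz-u=0$, where $u$ is a linear combination of commutators of words. By the same comparison of coefficients, the component $h(x,y,z)$ of multidegree $(1,1,1)$ of this polynomial is also an identity of $\mathbf V$.

A commutator of words is the difference of two rotations of a word. Hence the coefficients in $h$ of the rotations of $xyz$ add up to $1$, and those of the rotations of $yxz$ add up to $-1$. For a word $w$, the sum $w(a,b,1)+w(1,a,b)+w(b,1,a)$ equals $2ab+ba$ if $w$ is a rotation of $xyz$. It equals $ab+2ba$ if $w$ is a rotation of $yxz$. Therefore, in every algebra of $\mathbf V$,
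\[
0=h(a,b,1)+h(1,a,b)+h(b,1,a)=ab-ba.\qedhere
\]
\end{proof}

\begin{rem}
In \cite{CCDT} the induced maps involve a choice of isomorphisms between sign assignments. A different choice multiplies each $\rho_\phi$ by a sign independent of $A$. This does not affect the obstructions. In Proposition~\ref{prop:arith}, the case $A=R$ shows that $\sigma$ has the same sign on $\tE_m$ and on $\tE_{m+1}$, and we get $m\lambda_1=\pm1$. In Lemma~\ref{lem:beta}, we may have to replace $\beta$ by $-\beta$.
\end{rem}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii). A variety containing $R$ contains every $R^m$, so $\bQ\subseteq R$ by Proposition~\ref{prop:arith}. Then Lemma~\ref{lem:beta} and Proposition~\ref{prop:variety} give (iv). Theorem~\ref{thm:construction}, with $\tau=\id$, shows that (iv) implies (i). Together with Proposition~\ref{prop:unique}, it also gives the last statement.
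\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (a) follows from Theorem~\ref{thm:construction}, and from Proposition~\ref{prop:arith} for $m=1,\dots,N-1$. In part (b), the bound is necessary by Lemma~\ref{lem:beta} and Proposition~\ref{prop:free}.

Conversely, let $N\le i+1$. The source of a non-spanning morphism has at most $i$ vertices, hence no multipath with $i$ edges. Its cohomology in degree $i$ is zero, and letting such morphisms act by zero gives an extension. The remaining case is $i=0$, $N=2$. A non-spanning morphism is then the inclusion of a vertex $v$ in a digraph $\tG$ with two vertices $v,w$. Let it act by the restriction of $a_v\otimes a_w\mapsto a_va_w$ to $\Hm^0(\tG;A)$. This is natural in $A$, is compatible with spanning morphisms, and satisfies (E3).
\end{proof}

\section{Contractions and cyclic homology}\label{sec:contr}

In this section $R$ and $A$ are arbitrary. We first regrade the multipath complex by the number of components, and show that it becomes functorial under contractions. We then restrict this functor to polygons.

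\subsection{Ordered contractions}
Maps with totally ordered fibres are standard in cyclic and symmetric homology \cite{FL,PR}. We adapt them to digraphs as follows.

\begin{defn}\label{def:contr}
An \emph{ordered contraction} $\phi\colon\tG\to\tG'$ is a surjection $V(\tG)\to V(\tG')$, with a total order on each fibre, such that for all $x\ne y$ in $V(\tG')$
\[
\big(\max\phi^{-1}(x),\ \min\phi^{-1}(y)\big)\in E(\tG)\ \Longrightarrow\ (x,y)\in E(\tG').
\]
\end{defn}

We regard each fibre as a word in the vertices of $\tG$. For a word $c=x_1\cdots x_k$, let $\phi^{-1}(c)$ be the concatenation $\phi^{-1}(x_1)\cdots\phi^{-1}(x_k)$. The fibres of a composition $\psi\phi$ are the words $\phi^{-1}(\psi^{-1}(z))$. Applying the condition first to $\phi$ and then to $\psi$ shows that $\psi\phi$ is an ordered contraction. We obtain a category $\Con$. Between digraphs with $n$ vertices, its morphisms are those of $\Dig(n)$.

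\begin{example}
A multipath $\tH$ of $\tG$ gives an ordered contraction whose fibres are the components of $\tH$. Its target has an edge $(c,c')$ whenever $\tG$ has an edge from the end of $c$ to the start of $c'\ne c$. The map induced below is the inclusion of the multipaths containing $\tH$. For a single edge, maps of this kind occur in the deletion--contraction sequences of \cite{HGR,Prz,CCDT2}.
\end{example}

For a finite set $V$, let $B_j(V;A)$ be the module generated by symbols
\[
\langle c_0,a_0\mid\dots\mid c_j,a_j\rangle .
\]
Here $a_k\in A$, and the $c_k$ are non-empty words which together contain each element of $V$ exactly once. A symbol is linear in each $a_k$, and changes sign when two pairs $(c_k,a_k)$ are exchanged. The map $\partial\colon B_j\to B_{j-1}$ has one term for each ordered pair of distinct words. Once that pair has been moved to the first two positions, the term is
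\[
\langle c_0,a_0\mid c_1,a_1\mid c_2,a_2\mid\cdots\rangle\longmapsto\langle c_0c_1,a_0a_1\mid c_2,a_2\mid\cdots\rangle .
\]
For a digraph $\tG$, let $J(\tG)\subseteq B_*(V(\tG);A)$ be spanned by the symbols in which some word is not a directed path of $\tG$. It is stable under $\partial$. We set $B_*(\tG;A)=B_*(V(\tG);A)/J(\tG)$.

\begin{lem}\label{lem:regrade}
An ordering of $V(\tG)$ gives isomorphisms $C^{\#V(\tG)-1-j}_\mu(\tG;A)\cong B_j(\tG;A)$ which carry $d$ to $\partial$. Reordering the vertices multiplies them by the sign of the permutation.
\end{lem}

\begin{proof}
We have $B_j(\tG;A)=\bigoplus_\tH\Or(\pi_0(\tH))\otimes A^{\otimes\pi_0(\tH)}$, where $\tH$ ranges over the multipaths with $j+1$ components. These are the multipaths with $i=\#V(\tG)-1-j$ edges. Identify each component with its initial vertex. The remaining vertices are the targets $t(e)$ of the edges of $\tH$. If $o\in\Or(V(\tG))$ is given by the ordering, then
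\[
e_1\wedge\dots\wedge e_i\longmapsto(-1)^i\,\iota_{t(e_1)}\cdots\iota_{t(e_i)}o
\]
is an isomorphism $\Or(E(\tH))\to\Or(\pi_0(\tH))$. It carries $e\wedge-$ to $-\iota_{t(e)}$. Suppose that $e$ joins $c_0$ to $c_1$, whose initial vertices are $v_0$ and $v_1=t(e)$. Then $-\iota_{v_1}(v_0\wedge v_1\wedge\omega)=v_0\wedge\omega$, and $v_0$ is the initial vertex of $c_0c_1$. So $d$ corresponds to $\partial$. The last statement holds because the isomorphism is linear in $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
For an ordered contraction $\phi\colon\tG\to\tG'$, define $\phi^*\colon B_*(V(\tG');A)\to B_*(V(\tG);A)$ by
\[
\phi^*\langle c_0,a_0\mid\dots\mid c_j,a_j\rangle=\langle\phi^{-1}(c_0),a_0\mid\dots\mid\phi^{-1}(c_j),a_j\rangle .
\]
Since $\phi^{-1}$ commutes with concatenation, $\phi^*$ commutes with $\partial$. It is natural in $A$, and $(\psi\phi)^*=\phi^*\psi^*$.

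Suppose that a word $c$ has consecutive letters $x,y$ with $(x,y)\notin E(\tG')$. Then $\max\phi^{-1}(x)$ and $\min\phi^{-1}(y)$ are consecutive in $\phi^{-1}(c)$, and by Definition~\ref{def:contr} they do not form an edge of $\tG$. Hence $\phi^*J(\tG')\subseteq J(\tG)$, and $B_*$ is a bifunctor. Lemma~\ref{lem:regrade} identifies its homology. If $\phi$ is bijective, $\phi^*$ corresponds to $\rho_\phi$ times the sign of $\phi$ with respect to the chosen orderings.
\end{proof}

\subsection{Comparison with cyclic homology}
For $n\ge1$, the polygon $\tP_n$ has vertex set $\bZ/(n+1)$ and edges $(k,k+1)$. We let $\tP_0$ be a single vertex. Consider the ordered contractions $\tP_m\to\tP_n$ whose fibres are directed paths. Such a contraction is the same as a partition of the vertices of $\tP_m$ into $n+1$ directed paths, numbered $0,\dots,n$ in cyclic order. These contractions form a sub-category $\Poly$ of $\Con$. Let $\Poly_{\le n}$ be its full sub-category on the $\tP_k$ with $k\le n$.

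The category $\Poly$ is a model for Connes' cyclic category without degeneracies. The argument below is based on his description of cyclic homology as functor homology~\cite{Con}. The new point is Lemma~\ref{lem:connes}, which connects it with the multipath complex.

Let $t\colon\tP_j\to\tP_j$ be the rotation $k\mapsto k+1$. Let $d_k\colon\tP_j\to\tP_{j-1}$ have fibres $(0),\dots,(k,k+1),\dots,(j)$ if $k<j$, and $(j,0),(1),\dots,(j-1)$ if $k=j$. These morphisms satisfy the usual relations between faces and cyclic operators. Hence the constructions of \cite[Section~2.1]{Lod}, which do not use degeneracies, apply to any functor $M\colon\Poly\to\Mod$. We recall what they give.
\begin{itemize}
\item The \emph{cyclic bicomplex} $CC(M)$ lies in the first quadrant and has $M(\tP_j)$ in each position of row $j$. This row is the periodic complex computing the homology of $\bZ/(j+1)$ with coefficients in $M(\tP_j)$, where the generator acts by $(-1)^jt$.
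\item The coinvariants of these actions form \emph{Connes' complex} $C^\lambda(M)$, with differential $\sum_k(-1)^kd_k$. There is a natural projection $\Tot CC(M)\to C^\lambda(M)$. It is a quasi-isomorphism if the rows have no higher homology.
\item Let $A^\natural(\tP_j)=A^{\otimes(j+1)}$, with morphisms acting by multiplication along the fibres. By definition, $\HC_*(A)$ is the homology of $\Tot CC(A^\natural)$.
\end{itemize}
Tensor products of functors are taken objectwise, and $R[X]$ is the free module on a set $X$.

\begin{lem}\label{lem:connes}
There is an isomorphism of complexes $B_*(\tP;A)\cong C^\lambda\big(R[\Poly(\tP,-)]\otimes A^\natural\big)$, natural in $\tP\in\Poly^{\op}$ and in $A$.
\end{lem}

\begin{proof}
For $\phi\colon\tP\to\tP_j$, send $\phi\otimes a_0\otimes\dots\otimes a_j$ to $\langle\phi^{-1}(0),a_0\mid\dots\mid\phi^{-1}(j),a_j\rangle$. This is natural in $\tP$ and $A$. The rotations act freely on $\Poly(\tP,\tP_j)$, and the orbits are the multipaths of $\tP$ with $j+1$ components. A cyclic shift multiplies a symbol by $(-1)^j$. So we get an isomorphism from the coinvariants to $B_j(\tP;A)$.

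For $j\ge1$, the terms of $\partial$ which survive in $B_*(\tP;A)$ concatenate the $k$-th word with the next one in cyclic order. For $k<j$, moving these two words to the front is an even permutation, and moving their concatenation back has sign $(-1)^k$. For $k=j$, moving the last word to the front has sign $(-1)^j$. Hence $\partial$ corresponds to $\sum_k(-1)^kd_k$.
\end{proof}

Let $X$ be a functor from $\mathbf C^{\op}$ to chain complexes. Recall that its functor homology $\mathrm H_*(\mathbf C^{\op};X)$ is the homology of the total complex of the bar construction
\[
[p]\longmapsto\bigoplus_{c_p\to\dots\to c_0}X(c_0),
\]
where the sum is over chains of morphisms in $\mathbf C$. The $k$-th face omits $c_k$, and for $k=0$ it also applies $X(c_1\to c_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $Q_p(\tP_j)$ be the free module on the chains $c_p\to\dots\to c_0\to\tP_j$ in $\Poly$ with all the $c_k$ in $\Poly_{\le n}$. Then $Q_\bullet$ is a complex of functors on $\Poly$, augmented over the constant functor $R$. By Lemma~\ref{lem:connes}, the functor homology in the statement is the homology of $\Tot C^\lambda(Q_\bullet\otimes A^\natural)$. The projection and the augmentation give natural maps
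\[
\Tot C^\lambda(Q_\bullet\otimes A^\natural)\xleftarrow{\ \alpha\ }\Tot CC(Q_\bullet\otimes A^\natural)\xrightarrow{\ \gamma\ }\Tot CC(A^\natural).
\]

The group $\bZ/(j+1)$ acts freely on the basis of $Q_p(\tP_j)$. So $Q_p(\tP_j)\otimes A^{\otimes(j+1)}$ is induced from the trivial subgroup, and has no higher group homology. Thus $\alpha$ is a quasi-isomorphism for each fixed $p$. Filtering by $p$, we see that $\alpha$ is a quasi-isomorphism.

If $j>n$, then $Q_\bullet(\tP_j)=0$, because contractions are surjective. So $\gamma$ takes values in the sub-complex $F_n\subseteq\Tot CC(A^\natural)$ formed by the rows $j\le n$. If $j\le n$, then $Q_\bullet(\tP_j)$ is the chain complex of the nerve of the category of objects of $\Poly_{\le n}$ over $\tP_j$. This category has a terminal object. Hence $Q_\bullet(\tP_j)\to R$ is a chain homotopy equivalence, and remains so after tensoring with $A^{\otimes(j+1)}$. Filtering by rows and then by columns, we see that $\gamma$ is a quasi-isomorphism to $F_n$. All these filtrations are finite in each total degree.

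Finally, the quotient of $\Tot CC(A^\natural)$ by $F_n$ is zero in degrees at most $n$. So $F_n$ has homology $\HC_j(A)$ in each degree $j<n$.
\end{proof}

\section{Open questions}

We end with three problems which our results leave open.

\begin{q}[A fixed positive degree]
The non-commutative obstruction appears in every degree, while Proposition~\ref{prop:arith} uses degree $0$. For a fixed $i>0$, over which rings does $\Hm^i$ alone extend to $\Dig^{\op}\times\CAlg$? Is it enough to invert finitely many primes?
\end{q}

\begin{q}[Inclusions together with contractions]
The weights in \eqref{eq:main} count vertices, and contractions change this count. For commutative algebras over $\bQ$, is there an extension for which the maps induced by $\tG\to\tG^+$ commute, up to sign, with all ordered contractions?
\end{q}

\begin{q}[Other cyclic theories]
Question~8.2 of \cite{CCDT} also concerns negative cyclic, periodic cyclic and topological Hochschild homology. Can these be obtained from the functor $B_*$ on $\Poly^{\op}$, or from a lift of it to spectra?
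\end{q}

\end{document}
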